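\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\intr}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Disjoint Spines in Contractible $n$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In analogy with Sparks' splittings of contractible $4$-manifolds into two balls \cite{Spa}, we split contractible manifolds into two collars of their boundary. We prove that every compact contractible PL $n$-manifold with $n\geq5$ has a pair of disjoint spines. This answers a question of Guilbault in every dimension other than four. The same conclusion holds for the product of a circle with any compact contractible PL $4$-manifold. We also show that the suspension circle in the double suspension of any homology sphere can be pushed off itself by an arbitrarily small isotopy.
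\end{abstract}
\maketitle

\section{Introduction}

Unless a category is named, manifolds and isotopies may be smooth, piecewise linear or topological, as long as one choice is kept throughout. The symbol $\approx$ denotes isomorphism in that category. For collapses and regular neighborhoods see \cite{RoSa}. Following \cite{Spa}, we write $A\cup_SB$ for a union whose two pieces meet in $S$.

\begin{defn}
A \emph{spine} of a compact PL manifold $M$ is a polyhedron in $\intr M$ to which $M$ collapses. An open manifold has the \emph{displacement property} if each of its compact subsets can be moved off itself by a compactly supported ambient isotopy.
\end{defn}

Our subject is the question of which compact contractible manifolds have two disjoint spines. The complement of a spine is an open collar of the boundary, so such a manifold is the union of two collars. In a ball any two interior points will do. If the boundary is not simply connected, every spine has codimension at most two, and general position does not separate two of them. We show that they can be separated all the same.

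\begin{thm}\label{main}
For $n\geq5$, the interior of every compact contractible $n$-manifold has the displacement property. In particular, every compact contractible PL $n$-manifold with $n\geq5$ has a pair of disjoint spines.
\end{thm}

It is an old conjecture that Mazur's contractible $4$-manifolds do not have disjoint spines. We do not settle that conjecture, and in Subsection \ref{four} we prove that our construction cannot be carried out in dimension four. We do show that any obstruction disappears after multiplying by a circle.

\begin{thm}\label{circle}
If $C$ is a compact contractible manifold of dimension at least $4$, then $S^1\times\intr C$ has the displacement property. In particular, the product of a circle with a Mazur manifold has a pair of disjoint spines.
\end{thm}

By the theorem of Cannon and Edwards \cite{Can,Edw}, the double suspension $S^1*\Sigma$ of a homology sphere $\Sigma$ is a sphere. The suspension circle $S^1$ is wild in it whenever $\Sigma$ has dimension at least $3$ and is not simply connected. Passing to finite covers in Theorem \ref{circle} gives the following.

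\begin{thm}\label{slippery}
Let $\Sigma$ be a homology $k$-sphere, $k\geq3$. For every $\delta>0$ there is an ambient isotopy of $S^1*\Sigma$, with tracks of diameter less than $\delta$, which moves the suspension circle off itself.
\end{thm}

The proof resembles in outline a construction of Sparks \cite{Spa}. To write a contractible $4$-manifold as a union of two balls, he first cuts a model complex, the Jester's hat, into two collapsible pieces. He then thickens the model. Finally he alters the thickening, by pseudo-handles, in a way that the two pieces do not detect. Our proof has three loosely analogous steps, with collars in place of balls, and with surgery in place of regular neighborhoods. In Section \ref{model} we cut the boundary into two acyclic pieces and build a model from their squares. In Section \ref{thick} we replace the model by a manifold. In Section \ref{surgery} we alter that manifold until both pieces are collars. In even dimensions this relies on changes that the homology of neither piece detects.

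\section{Background and History}

\subsection{Elementary Results}

Suppose $P$ is a spine of a compact contractible PL $n$-manifold $C$. If $\dim P\leq n-3$, then $C-P\approx\partial C\times[0,1)$ is simply connected by general position. This is why spines have codimension at most two when $\pi_1(\partial C)\neq1$.

\begin{prop}\label{many}
Let $P$ be a spine of a compact PL manifold $M$ whose interior has the displacement property. Then for every $k$ there are $k$ pairwise disjoint spines of $M$, each ambient isotopic to $P$.
\end{prop}

\begin{proof}
A compactly supported isotopy of $\intr M$ extends to $M$, so it carries spines to spines. If $P'$ is a union of $k$ disjoint copies of $P$ and $h$ moves $P'$ off itself, then $P'\cup h(P')$ is a union of $2k$ disjoint copies.
\end{proof}

We next describe what should lie between two disjoint spines.

\begin{defn}\label{pants}
Let $M$ be a compact $n$-manifold with connected boundary $Y$. A \emph{pair of pants} for $M$ is a compact $n$-manifold $W$ whose boundary consists of three copies $Y_0,Y_1,Y_2$ of $Y$. Attach copies $M_1$ and $M_2$ of $M$ along $Y_1$ and $Y_2$, and put
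\[
W_1=W\cup M_2,\qquad W_2=W\cup M_1,\qquad Z=W_1\cup_WW_2 .
\]
Thus $W_i=Z-\intr M_i$ is a cobordism between $Y_i$ and $Y_0$. We call $W$ \emph{good} if $W_1$ and $W_2$ are both $h$-cobordisms.
\end{defn}

We will use the weak $h$-cobordism theorem, which holds in all three categories \cite{Sta,Con,Sie69}: \emph{if $(N;Y,Y')$ is a compact $h$-cobordism and $\dim N\geq5$, then $N-Y'\approx Y\times[0,1)$.}

\begin{prop}\label{criterion}
If $\dim M\geq5$ and $M$ has a good pair of pants, then $\intr M$ has the displacement property.
\end{prop}

\begin{proof}
By the weak $h$-cobordism theorem, $\intr Z=M_1\cup(W_1-Y_0)$ is $M_1$ with an open collar attached. So $\intr Z\approx\intr M$, and we may work in $\intr Z$. The same theorem gives $Z-M_i\approx Y_0\times[0,1)$ for $i=1,2$.

Let $P\subset\intr Z$ be compact, and let $O_1,O_2$ be disjoint open neighborhoods of $M_1,M_2$. Fix $i$. In the collar $Z-M_i$ choose $0<s<s'<1$ so that $P$ misses $Y_0\times[0,s]$ and the compact set $Z-O_i$ lies in $Y_0\times[0,s']$. A compactly supported isotopy of $(0,1)$ taking $s$ to $s'$ induces a compactly supported isotopy of $\intr Z$. Its final map $h_i$ satisfies $h_i(P)\subset O_i$. Hence $h_2^{-1}h_1(P)$ misses $P$.
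\end{proof}

\subsection{History and Earlier Work}

The problem began with the contractible $4$-manifolds of Mazur \cite{Maz}. The conjecture that they have no disjoint spines is recorded in \cite{San}. Guilbault \cite{Gui} widened the problem to all dimensions.

\begin{ques}\label{question}
Which compact contractible manifolds have a pair of disjoint spines?
\end{ques}

The earlier answers known to us concern \emph{Newman manifolds}. These are the closed complements of regular neighborhoods of acyclic complexes of codimension at least three in a sphere \cite{New}.

\begin{thm}[Guilbault \cite{Gui}]
For each $n\geq9$ there are Newman $n$-manifolds, other than the ball, with disjoint spines.
\end{thm}

\begin{thm}[Sanders \cite{San}]
Such Newman manifolds exist for each $n\geq5$.
\end{thm}

For an arbitrary compact contractible $n$-manifold $C$ with $n\geq5$, Ancel and Guilbault \cite{AG} found an arc in $\intr C$ whose complement is an open collar. This does not answer Question \ref{question}, because the arc is usually wild and wild sets need not obey general position. For instance, Krushkal \cite{Kru} constructed Cantor sets in $\R^n$, $n\geq4$, that no small ambient isotopy moves off themselves. The idea of relating disjoint spines to suspension circles is not ours; to our knowledge it goes back to \cite{Gui}.

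\begin{note}
A compact contractible manifold of dimension at most $3$ is a ball. So Theorem \ref{main} leaves Question \ref{question} open only for $n=4$.
\end{note}

\section{The Model}\label{model}

We prove Theorems \ref{main} and \ref{circle} together. Through the end of Section \ref{surgery}, $C$ is a compact contractible $d$-manifold with $d\geq4$, and $T$ is a point or a circle. We set
\[
M=T\times C,\qquad \Sigma=\partial C,\qquad Y=\partial M=T\times\Sigma ,
\]
and we assume that $n=\dim M\geq5$. By duality $\Sigma$ is a homology sphere. So $\pi=\pi_1(\Sigma)$ is a finitely presented perfect group. Let $Q=\pi_1(T)$.

\subsection{Squaring a Splitting}

Let $A$ be a standard ball in a chart of $\Sigma$, let $S=\partial A\approx S^{d-2}$, and let $B=\Sigma-\intr A$. Then
\[
\Sigma=A\cup_SB
\]
with $A$ and $B$ acyclic and $\pi_1(B)=\pi$. Our \emph{model} is the space
\[
X=T\times\big[(A\times A)\cup_{S\times S}(B\times B)\big]\subset T\times\Sigma\times\Sigma .
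\]
It has the homotopy type of a finite complex. By Van Kampen's theorem its fundamental group is $G=Q\times\pi\times\pi$.

Fix a point $*\in S$. There are three embeddings of $Y$ in $X$:
\[
e_0(\theta,x)=(\theta,x,x),\qquad e_1(\theta,x)=(\theta,x,*),\qquad e_2(\theta,x)=(\theta,*,x).
\]
There are also two projections $p_i:X\to Y$, given by $p_i(\theta,x_1,x_2)=(\theta,x_i)$. Define $q:M\to Y$ by $q(\theta,x)=(\theta,*)$. Then
\begin{equation}\label{proj}
p_ie_0=p_ie_i=\mathrm{id}_Y\quad(i=1,2),\qquad p_1e_2=p_2e_1=q|_Y .
\end{equation}
In imitation of Definition \ref{pants}, let $X_1=X\cup_{e_2}M$ and $X_2=X\cup_{e_1}M$. We extend $p_i$ to $X_i$ by using $q$ on $M$.

\subsection{Four Group Rings}

Let $\Lambda=\Z[G]$, with the involution $\bar g=g^{-1}$. It has subrings
\[
R_0=\Z[Q],\qquad R_1=\Z[Q\times\pi\times1],\qquad R_2=\Z[Q\times1\times\pi].
\]
Killing the other factors gives retractions $\rho_i:\Lambda\to R_i$. They commute with the involution, and $\rho_1\rho_2=\rho_2\rho_1=\rho_0$. For $i=1,2$ we identify $R_i$ with $\Z[\pi_1(Y)]$, so that $\rho_i$ is induced by $p_i$. Let
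\[
J=\ker\rho_1\cap\ker\rho_2 .
\]

\begin{lemma}\label{rings}\
\begin{enumerate}
\item For every $z\in\Lambda$ we have $z-\rho_1z-\rho_2z+\rho_0z\in J$.
\item The sequence $\Lambda\to R_1\oplus R_2\to R_0\to0$ is exact, where the maps are $(\rho_1,\rho_2)$ and $(z_1,z_2)\mapsto\rho_0z_1-\rho_0z_2$.
\item There are elements $a_1,\dots,a_s$ which generate $J$ as a right ideal, and elements $t_{lk}\in J$ such that $a_k=\sum_la_lt_{lk}$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\rho_1$ and $\rho_2$. For (2), if $\rho_0z_1=\rho_0z_2=z_0$ then $z_1+z_2-z_0$ maps to $(z_1,z_2)$.

For (3), let $I$ be the augmentation ideal of $\Z[\pi]$. Since $\Z[\pi]=\Z\oplus I$, we have $J=\Z[Q]\otimes I\otimes I$. The elements $g-1$, with $g$ in a finite generating set of $\pi$, generate $I$ as a right ideal. So $J$ has finitely many generators $a_l$ as a right ideal. Also $I/I^2\cong H_1(\pi)=0$, so $J=J^2=\sum_la_lJ$.
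\end{proof}

\subsection{The Homology of the Model}

Let $V=e_1(Y)\cup e_2(Y)=T\times(\Sigma\vee\Sigma)$. The next lemma says that, in the range that will matter, each $X_i$ has the homology of a collar on $Y$. Relative groups of a map are those of its mapping cylinder.

\begin{lemma}\label{homology}\
\begin{enumerate}
\item $H_j(X,V;R)=0$ for $j\leq d$ and $R=\Z$, $R_1$ or $R_2$.
\item For $i=1,2$, the map $p_i$ satisfies $H_j(Y,X_i;R_i)=0$ for $j\leq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D=A,B,S$ consider the product of pairs $\widehat D=T\times(D,*)\times(D,*)$. Then $(X,V)=\widehat A\cup_{\widehat S}\widehat B$. Each of the three coefficient systems is constant along at least one of the two factors $(D,*)$. Since $A$ and $B$ are acyclic, the K\"unneth theorem gives $H_*(\widehat A;R)=H_*(\widehat B;R)=0$. By the Mayer--Vietoris sequence,
\[
H_j(X,V;R)\cong H_{j-1}(\widehat S;R).
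\]
The pair $\widehat S$ has relative cells only in dimensions $\geq2d-4$, and $2d-4\geq d$. This proves (1).

The subspace $V\cup M=T\times(\Sigma\vee C)$ of $X_i$ deformation retracts to $e_i(Y)$. So by (1) and excision, $e_i:H_j(Y;R_i)\to H_j(X_i;R_i)$ is onto for $j\leq d$. Since $p_ie_i$ is the identity, $p_i$ is onto in all degrees and injective in degrees $\leq d$. This proves (2).
\end{proof}

\section{Thickening the Model}\label{thick}

\subsection{A Framed Pair of Pants}

A \emph{framing} is a stable trivialization of the tangent bundle or microbundle. Framed bordism, written $\Omega_*$, is a homology theory whose coefficients vanish in negative degrees. Our reference for surgery is \cite{Wal}. The transversality and handle theory that make these tools available for topological manifolds are in \cite{KiSi} and \cite[Chapter 9]{FrQu}. Fix framings of $C$ and $T$, and frame $Y$ as the boundary of $M$.

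Suppose $W$ is a framed pair of pants with framed boundary $Y_1\sqcup Y_2\sqcup-Y_0$. Suppose also that $f:W\to X$ restricts to $e_j$ on $Y_j$ for $j=0,1,2$. Extend $f$ by the identity of $M$ to a map $W_i\to X_i$, and follow this by $p_i$. We obtain maps
\[
f_i:W_i\to Y\qquad(i=1,2).
\]
By (\ref{proj}), $f_i$ is the identity on both boundary components.

\begin{defn}
We call $(W,f)$ \emph{admissible} if, for both $i=1$ and $i=2$, the map $f_i$ is framed bordant rel boundary to the projection $Y\times[0,1]\to Y$.
\end{defn}

\begin{prop}\label{exists}
An admissible pair $(W,f)$ exists.
\end{prop}

\begin{proof}
It is enough to treat the case in which $T$ is a point, for all $d\geq4$. The other case follows by taking the product with a circle.

Since $V=\Sigma\vee\Sigma$, the homomorphism
\begin{equation}\label{wedge}
(p_1,p_2):\Omega_*(V)\to\Omega_*(\Sigma)\oplus\Omega_*(\Sigma)
\end{equation}
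is injective, and its image consists of the pairs whose entries agree in $\Omega_*(\mathrm{pt})$. Consider
\[
\xi=[e_1]+[e_2]-[e_0]\in\Omega_{d-1}(X).
\]
Lemma \ref{homology}(1) and the Atiyah--Hirzebruch spectral sequence give $\Omega_{d-1}(X,V)=0$. So $\xi$ comes from $\Omega_{d-1}(V)$. By (\ref{proj}) we have $p_i(\xi)=[q|_\Sigma]$, and this class is zero because $q$ is defined on all of $C$. As (\ref{wedge}) is injective, $\xi=0$. A null-bordism is a framed pair of pants $W$ with a map $f$ to $X$ that extends the $e_j$.

Join the two boundary components of $W_i$ by a copy of $\Sigma\times[0,1]$. The result is a closed framed manifold mapping to $\Sigma$. Let $\omega_i\in\Omega_d(\Sigma)$ be its class. The pair $(W,f)$ is admissible if $\omega_1=\omega_2=0$.

Now $C\times[0,1]$ is a framed bordism rel boundary between $\Sigma\times[0,1]$ and two copies of $C$. Hence the images of $\omega_1$ and $\omega_2$ in $\Omega_d(\mathrm{pt})$ are both represented by $W$ with its three boundary components capped by copies of $C$. So some $\omega\in\Omega_d(V)$ maps to $(\omega_1,\omega_2)$ under (\ref{wedge}). Replace $W$ by its disjoint union with a representative of $-\omega$. Then both classes $\omega_i$ vanish.
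\end{proof}

\subsection{Two Surgery Problems}

Let $(W,f)$ be admissible. Pair $f_i$ with a function $W_i\to[0,1]$ that is $0$ on $Y_i$ and $1$ on $Y_0$. Together with the framing, this gives a degree one normal map
\[
F_i:W_i\to Y\times[0,1]
\]
which is the identity on the boundary. It is normally bordant rel boundary to the identity. So its surgery obstruction in $L_n^s(R_i)$ vanishes.

Thus either $W_i$ can be turned into an $h$-cobordism by surgery. Our task is to do this for both with the same surgeries, all of them inside $W$. Framed surgeries on $f$ in $\intr W$ preserve admissibility, since their traces extend over $M_1$ and $M_2$ as products.

Write $n=2m$ or $n=2m+1$. Note that $2\leq m\leq d-1$. By surgery below the middle dimension \cite[Theorem 1.2]{Wal} we may assume that $f$ is $m$-connected. Then $\pi_1(W)=G$, and
\[
K=\pi_{m+1}(f)\cong H_{m+1}(X,W;\Lambda)
\]
is a finitely generated left $\Lambda$-module. Put $K_i=R_i\otimes_\Lambda K$ for $i=0,1,2$.

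\begin{lemma}\label{kernels}
For $i=1,2$ the map $F_i$ is $m$-connected, and the inclusion $W\subset W_i$ induces an isomorphism $K_i\cong\pi_{m+1}(F_i)$.
\end{lemma}

\begin{proof}
By Van Kampen's theorem, attaching $M_2$ to $W$ kills exactly the last factor of $Q\times\pi\times\pi$. So $f_1$ is an isomorphism on fundamental groups, and likewise $f_2$. By excision and Lemma \ref{homology}(2), for $j\leq d$ we have
\begin{equation}\label{compare}
H_j(X,W;R_i)\cong H_j(X_i,W_i;R_i)\cong H_j(Y,W_i;R_i).
\end{equation}
Since $f$ is $m$-connected, the first group is zero for $j\leq m$ and is $K_i$ for $j=m+1$. Now apply the Hurewicz theorem.
\end{proof}

\section{Simultaneous Surgery}\label{surgery}

The goal of this section is the following.

\begin{thm}\label{good}
The manifold $M=T\times C$ has a good pair of pants $W$ with $\pi_1(W)\cong Q\times\pi\times\pi$.
\end{thm}

The argument can be viewed as homology surgery, in the sense of Cappell and Shaneson \cite{CaSh}, over the ring $\Lambda/J$. The matching of data over $R_1$ and $R_2$ is Milnor's patching \cite[\S2]{Mil}. The use of perfect groups to simplify homology surgery has a precedent in Hausmann's work \cite{Hau}. We argue directly from Wall's results. Throughout, $\varepsilon=(-1)^m$.

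\subsection{Even Dimensions}

Let $n=2m$, so that $m\geq3$. We recall what we need from \cite[\S\S1, 5]{Wal}. Each element of $K$ determines a regular homotopy class of framed immersed $m$-spheres in $W$. Intersections and self-intersections define maps
\[
\lambda:K\times K\to\Lambda,\qquad \mu:K\to\Lambda/\{z-\varepsilon\bar z\}.
\]
The map $\lambda$ is biadditive, and
\begin{gather*}
\lambda(ax,by)=a\lambda(x,y)\bar b,\qquad \lambda(y,x)=\varepsilon\overline{\lambda(x,y)},\qquad \lambda(x,x)=\mu(x)+\varepsilon\overline{\mu(x)},\\
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \mu(ax)=a\mu(x)\bar a .
\end{gather*}
A finite family on which $\lambda$ and $\mu$ vanish is represented by disjoint framed embedded spheres, on which surgery can be done. A trivial surgery replaces $W$ by $W\#(S^m\times S^m)$ and adds a hyperbolic plane to $K$. None of this requires Poincar\'e duality in $X$.

For $i=1,2$ the induced form on $K_i$ is Wall's form for $F_i$, since both count the same intersection points. The vanishing of the obstruction implies that this form is stably isomorphic to a standard hyperbolic form. A \emph{Lagrangian} will mean the span of one half of a hyperbolic basis. Surgery on disjoint framed spheres representing a basis of a Lagrangian turns $F_i$ into a homotopy equivalence.

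\begin{proof}[Proof of Theorem \ref{good} for $n$ even]
We first find classes that are correct modulo $J$, and then remove the error.

\emph{Step 1.} After trivial surgeries, $K_1$ and $K_2$ have hyperbolic bases. These reduce to two hyperbolic bases of $K_0$, which differ by an isometry of the standard hyperbolic form over $R_0$. Since $R_0\subset R_2$, we may apply this isometry to the basis of $K_2$. So we may assume that the two bases agree in $K_0$.

Tensoring Lemma \ref{rings}(2) with $K$ shows that $K\to K_1\oplus K_2\to K_0$ is exact. Hence there are $x_1,\dots,x_r\in K$ whose images form a basis of a Lagrangian in $K_1$ and also in $K_2$.

It follows that every $\lambda(x_j,x_k)$ lies in $J$. Moreover, $\mu(x_j)$ has a representative in $J$. Indeed, if $z$ is any representative, then each of $\rho_1z$, $\rho_2z$ and $\rho_0z$ has the form $w-\varepsilon\bar w$. So the element of Lemma \ref{rings}(1) is another representative. Define $z_{jk}\in J$ by letting $z_{jj}$ represent $\mu(x_j)$ and setting
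\[
z_{jk}=\lambda(x_j,x_k)\ \text{ for }j<k,\qquad z_{jk}=0\ \text{ for }j>k .
\]

\emph{Step 2.} Take $a_l$ and $t_{lk}$ from Lemma \ref{rings}(3). Perform $rs$ more trivial surgeries. They add hyperbolic pairs $b_{jl},c_{jl}$ with $\lambda(b_{jl},c_{jl})=1$, for $1\leq j\leq r$ and $1\leq l\leq s$. Put
\[
u_j=\sum_la_lb_{jl},\qquad c'_{jk}=c_{jk}-\sum_l\bar t_{lk}\,c_{jl}.
\]
Then
\[
\lambda(u_j,c'_{jk})=a_k-\sum_la_lt_{lk}=0 .
\]
Classes with different first indices are orthogonal, so every $u_j$ is orthogonal to every $c'_{kl}$. On the other hand,
\[
\lambda\Big(u_j,\sum_l\bar w_lc_{jl}\Big)=\sum_la_lw_l
\]
takes every value in $J$ as the $w_l$ range over $\Lambda$. So there are $v_1,\dots,v_r$ in the span of all the $c_{jl}$ such that $\lambda(u_j,v_k)=-z_{jk}$ for all $j$ and $k$. Set
\[
x'_j=x_j+u_j+v_j .
\]

Both $\lambda$ and $\mu$ vanish on the span of the $b_{jl}$ and on the span of the $c_{jl}$. Therefore $\mu(x'_j)=\mu(x_j)+\lambda(u_j,v_j)=0$, and for $j<k$
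\[
\lambda(x'_j,x'_k)=\lambda(x_j,x_k)+\lambda(u_j,v_k)+\varepsilon\overline{\lambda(u_k,v_j)}=z_{jk}-z_{jk}-\varepsilon\bar z_{kj}=0 .
\]
Also $\lambda(x'_j,c'_{kl})=\lambda(u_j,c'_{kl})=0$. Thus $\lambda$ and $\mu$ vanish on the whole family $\{x'_j\}\cup\{c'_{kl}\}$. Represent this family by disjoint framed spheres in $\intr W$, and do surgery on them. Since $m\geq3$, the group $\pi_1(W)$ does not change.

For $i=1,2$ the map $\rho_i$ kills every $a_l$ and every $\bar t_{lk}$. So in $K_i$ we have $c'_{kl}=c_{kl}$ and $x'_j=x_j+v_j$. These classes form a basis of the Lagrangian spanned by the $x_j$ and the $c_{kl}$. Hence the surgeries turn both $F_1$ and $F_2$ into homotopy equivalences. As these maps are the identity on the boundary, $W_1$ and $W_2$ are now $h$-cobordisms.
\end{proof}

\subsection{Odd Dimensions}

Let $n=2m+1$, so that $m\geq2$. Consider an $m$-connected map defined on a compact framed $n$-manifold $N$, and let $R=\Z[\pi_1(N)]$. A \emph{system} is a family of $r$ disjoint copies of $S^m\times\mathbb{B}^{m+1}$ in $\intr N$, with base paths and null-homotopies suitable for surgery, whose classes generate $\pi_{m+1}$ of the map. Let $U$ be their union and let $N^\circ=N-\intr U$. The longitudes $S^m\times\mathrm{pt}$ and the meridians $\mathrm{pt}\times S^m$ identify $H_m(\partial U;R)$ with $R^{2r}$. Let $E$ be the span of the longitudes, and let
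\[
L=\ker\big(H_m(\partial U;R)\to H_m(N^\circ;R)\big).
\]

Wall \cite[\S6]{Wal} considers three kinds of move on a system and assigns to each a $2r\times2r$ matrix over $R$.
\begin{itemize}
\item[(a)] Do surgery on one sphere and replace it by the dual sphere. The matrix interchanges its longitude and meridian, up to sign.
\item[(b)] Change the system by a regular homotopy. Its intersections and self-intersections are recorded by a matrix $\Theta$ over $R$ and may be prescribed freely. The matrix of the move fixes the meridians and adds to the longitudes the combinations of meridians given by $\Theta-\varepsilon\Theta^*$.
\item[(c)] Reorder the spheres, change an orientation or a base path, or tube one sphere to a parallel copy of another. The matrix is an elementary change of basis on the longitudes and the dual change on the meridians.
\end{itemize}
The products of these matrices form a group, which we denote by $RU_r(R)$. We will use the following form of his results.

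\begin{thm}[{\cite[\S6]{Wal}}]\label{wall}
Let $F:N\to Y\times[0,1]$ be an $m$-connected degree one normal map which is the identity on the boundary, and choose a system in $N$.
\begin{enumerate}
\item Each move replaces $L$ by its image under the matrix of the move.
\item If $L=E$, then $F$ is a homotopy equivalence.
\item If the obstruction of $F$ in $L^s_{2m+1}(R)$ vanishes then, once enough trivial spheres have been added to the system, $L=\beta E$ for some $\beta\in RU_r(R)$.
\end{enumerate}
\end{thm}

The moves themselves need no duality in the target, so we can make them in $W$. A move in $W$ with matrix $\beta$ over $\Lambda$ is, when viewed in $W_i$, a move of the same kind with matrix $\rho_i(\beta)$.

\begin{proof}[Proof of Theorem \ref{good} for $n$ odd]
By general position, a finite generating set of $K$ is represented by a system in $W$. By Lemma \ref{kernels} this is also a system in $W_1$ and in $W_2$. Let $L_i\subset R_i^{2r}$ be the resulting submodules. After adding trivial spheres, Theorem \ref{wall}(3) gives $\beta_i\in RU_r(R_i)$ with $L_i=\beta_iE$.

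We claim that $\rho_0(L_1)=\rho_0(L_2)$ in $R_0^{2r}$. The manifold $W$ is obtained from $W^\circ$ by attaching cells of dimensions $m+1$ and $n$, so $f|_{W^\circ}$ is $m$-connected. Let $K^\circ=H_{m+1}(X,W^\circ;\Lambda)$. The longitudes and meridians, with their null-homotopies in $X$, define a map
\[
\varphi:\Lambda^{2r}\to K^\circ .
\]
It is onto, because the longitudes generate $K$ and the meridians generate the kernel of $K^\circ\to K$.

As in (\ref{compare}), we have $R_i\otimes_\Lambda K^\circ\cong H_{m+1}(Y,W_i^\circ;R_i)$. This group injects into $H_m(W_i^\circ;R_i)$, since $Y_0$ provides a section of $W_i^\circ\to Y$. So the sequence
\[
0\to L_i\to R_i^{2r}\to R_i\otimes_\Lambda K^\circ\to0
\]
is exact. Tensoring with $R_0$ shows that $\rho_0(L_i)$ is the kernel of $R_0\otimes\varphi$. This kernel does not depend on $i$, which proves the claim.

Let $\gamma_i=\rho_0(\beta_i)\in RU_r(R_0)$. By the claim, $\gamma_2^{-1}\gamma_1$ preserves $E$ over $R_0$, and therefore over $R_2$. So we may replace $\beta_2$ by $\beta_2\gamma_2^{-1}\gamma_1$ and assume that $\gamma_1=\gamma_2=\gamma$. Using the inclusions $R_i\subset\Lambda$, define
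\[
\beta=\beta_1\gamma^{-1}\beta_2\in RU_r(\Lambda).
\]
Then $\rho_1(\beta)=\beta_1\gamma^{-1}\gamma=\beta_1$ and $\rho_2(\beta)=\gamma\gamma^{-1}\beta_2=\beta_2$.

Make a sequence of moves in $W$ whose matrices have product $\beta^{-1}$. Since $m\geq2$, the group $\pi_1(W)$ does not change. By Theorem \ref{wall}(1) we now have $L_1=E$ and $L_2=E$. So $F_1$ and $F_2$ are homotopy equivalences, and $W_1$ and $W_2$ are $h$-cobordisms.
\end{proof}

Theorem \ref{good} and Proposition \ref{criterion} show that $T\times\intr C$ has the displacement property. Taking $T$ to be a point and then a circle, and applying Proposition \ref{many}, we obtain our first two results.

\medskip\noindent
\textbf{Theorem \ref{main}.} \emph{For $n\geq5$, the interior of every compact contractible $n$-manifold has the displacement property. In particular, every compact contractible PL $n$-manifold with $n\geq5$ has a pair of disjoint spines.}

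\medskip\noindent
\textbf{Theorem \ref{circle}.} \emph{If $C$ is a compact contractible manifold of dimension at least $4$, then $S^1\times\intr C$ has the displacement property. In particular, the product of a circle with a Mazur manifold has a pair of disjoint spines.}

\section{Sums, Suspensions and Dimension Four}

\subsection{Uncountable Families and Infinite Sums}

A \emph{pseudo-spine} of a compact manifold $C$ is a compact subset of $\intr C$ whose complement is an open collar of $\partial C$. By a \emph{core} of $C$ we mean the closure of the complement of a closed collar, the collar being chosen to extend slightly further. A core is a pseudo-spine and is a copy of $C$.

\begin{cor}
Every compact contractible $n$-manifold $C$ with $n\geq5$ contains uncountably many pairwise disjoint pseudo-spines. It also contains two disjoint pseudo-spines that are arcs.
\end{cor}

\begin{proof}
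By Theorem \ref{main}, $C$ has two disjoint cores. Each of these has two disjoint cores, and so on. An infinite sequence of choices gives nested cores with product regions between them, and their intersection is a pseudo-spine. Different sequences give disjoint intersections. For the second statement, displace the arc of \cite{AG}.
\end{proof}

The displacement property also passes to infinite sums of the kind studied in \cite{Spa}.

\begin{cor}
For $n\geq5$, the interior of any infinite boundary connected sum of compact contractible $n$-manifolds has the displacement property.
\end{cor}

\begin{proof}
A compact subset lies in the interior of a finite partial sum, which is a compact contractible manifold.
\end{proof}

\subsection{Suspension Circles}

Here we work in the topological category.

\medskip\noindent
\textbf{Theorem \ref{slippery}.} \emph{Let $\Sigma$ be a homology $k$-sphere, $k\geq3$. For every $\delta>0$ there is an ambient isotopy of $S^1*\Sigma$, with tracks of diameter less than $\delta$, which moves the suspension circle off itself.}

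\begin{proof}
Let $O$ be the open cone on $\Sigma$, with vertex $v$. The complement of $\Sigma$ in $S^1*\Sigma$ is $S^1\times O$, and the suspension circle is $S^1\times v$. By the double suspension theorem, $S^1\times O$ is a manifold.

Every homology sphere bounds a compact contractible topological manifold (see \cite{Ker,FrQu}), so write $\Sigma=\partial C$. Crushing a core of $C$ to a point gives a proper cell-like map $S^1\times\intr C\to S^1\times O$. A proper cell-like map between manifolds of dimension at least $5$ is a limit of homeomorphisms \cite{Sie72}. So by Theorem \ref{circle}, there is a compactly supported isotopy $h_t$ of $S^1\times O$ that moves $S^1\times v$ off itself.

It remains to make $h_t$ small. Write $S^1=\R/\Z$. Choose $\eta>0$ and a cone neighborhood $O'$ of $v$ so that $\alpha\times O'$ has diameter less than $\delta$ for every arc $\alpha$ of length $\eta$. After conjugating by a radial contraction of $O$, we may assume that $h_t$ is supported in $S^1\times O'$.

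Lift $h_t$ to an isotopy of $\R\times O$ starting at the identity. The lift commutes with integer translations and moves $\R\times v$ off itself. It changes the first coordinate by at most some constant $D$. Conjugate it by $(s,x)\mapsto(s/N,x)$, where $N$ is an integer greater than $2D/\eta$. The result still commutes with integer translations, so it descends to $S^1\times O$. There it is compactly supported in $S^1\times O'$, it moves $S^1\times v$ off itself, and it changes the first coordinate by less than $\eta/2$. Extend it by the identity to $S^1*\Sigma$.
\end{proof}

\subsection{Dimension Four}\label{four}

The hypothesis $n\geq5$ in Theorem \ref{good} is sharp. Below, $b_j^{(2)}$ denotes the $j$th $L^2$-Betti number; see \cite[Chapter 1]{Luc} for the properties we use. We read $1/|\pi|$ as $0$ when $\pi$ is infinite.

\begin{prop}
Let $C$ be a compact contractible $4$-manifold with $\pi=\pi_1(\partial C)\neq1$. If $W$ is a good pair of pants for $C$, then
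\[
b_1^{(2)}(\pi_1(W))\geq\frac12\Big(1-\frac3{|\pi|}\Big)>0 .
\]
In particular, $\pi_1(W)$ is not isomorphic to $\pi\times\pi$.
\end{prop}

\begin{proof}
Since $W_1=W\cup C$ is an $h$-cobordism between $3$-manifolds, $\chi(W)=-1$. Each component of $\partial W$ is $\pi_1$-injective in $W_1$ or $W_2$, and hence in $W$. Computing in the universal cover of $W$, we therefore have $b_0^{(2)}(\partial W)=3/|\pi|$. By duality and the exact sequence of the pair,
\[
b_3^{(2)}(W)=b_1^{(2)}(W,\partial W)\leq b_1^{(2)}(W)+3/|\pi| .
\]
So $-1=\chi(W)\geq-2b_1^{(2)}(W)-3/|\pi|$, which is the first inequality. The second holds because a nontrivial perfect group has at least $60$ elements. Finally, $b_1^{(2)}(\pi\times\pi)=2\,b_0^{(2)}(\pi)\,b_1^{(2)}(\pi)$, and this is zero whether $\pi$ is finite or infinite.
\end{proof}

Removing the interiors of disjoint regular neighborhoods of two spines leaves a good pair of pants. So the proposition restricts the complement of any pair of disjoint spines in a Mazur manifold or a Jester's manifold with non-simply connected boundary. We do not know the answer to the following.

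\begin{ques}
Does any compact contractible $4$-manifold with non-simply connected boundary have a pair of disjoint spines?
\end{ques}

\end{document}
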